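\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mtheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}[1]{\mathrm{Mod}(#1)}
\newcommand{\fmod}[1]{\mathrm{mod}(#1)}
\newcommand{\Prod}[1]{\mathrm{Prod}(#1)}
\newcommand{\Cogen}[1]{\mathrm{Cogen}(#1)}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\SM}{(\mathrm{S},\mathrm{M})}
\newcommand{\cC}{\mathcal{C}}
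\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{A short proof of the classification of cosilting modules in type $\tilde{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Laking classified the cosilting modules over a cluster-tilted algebra of type $\tilde{A}$ by asymptotic triangulations of an annulus. We give an elementary proof of their theorem, including the explicit description of the modules. The triangulation is read off from a torsion pair by prolonging paths in a trivalent tree. The argument uses no pure-injective modules as such and computes no extension groups.
\end{abstract}
\subjclass[2020]{16G10, 16G20, 16S90}
\keywords{cosilting, torsion pair, cluster-tilted, asymptotic triangulation, universal cover}

\maketitle

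A torsion pair in the category $\fmod{A}$ of finite-dimensional modules over a finite-dimensional algebra $A$ need not be cogenerated by a finite-dimensional module. It is, however, always cogenerated by a cosilting module in the sense of Breaz and Pop (\cite{BP}), and this module is essentially unique.

\begin{theorem*}[{\cite[Cor.~3.9]{AH}, \cite[Lem.~4.4]{CB}}]
Let $A$ be a finite-dimensional algebra. Then $C\mapsto\Cogen{C}\cap\fmod{A}$ is a bijection from the equivalence classes of cosilting $A$-modules to the torsion-free classes in $\fmod{A}$.
\end{theorem*}

Over an algebraically closed field $\K$, the cluster-tilted algebras of type $\tilde{A}$ are the algebras $A(\Gamma)$ given by triangulations $\Gamma$ of a marked annulus $\SM$ (\cite{ABCJP}). Baur and Laking (\cite{BL}) determined their cosilting modules. Along with finite arcs they use asymptotic arcs, which spiral from a marked point towards the core curve (\cite{BBM,BD}). Each arc $\alpha$ has a string module $M(\alpha)$. The core curve carries Pr\"ufer modules $M(\lambda,\infty)$ and adic modules $M(\lambda,-\infty)$ for $\lambda\in\K^*$, and a generic module $G$.

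Divide the maximal collections of non-crossing arcs into the set $\mathcal{A}\SM$ of those with an asymptotic arc and the set $\mathcal{T}\SM$ of those without. An \textbf{asymptotic triangulation} is either an element $t=T$ of $\mathcal{T}\SM$, or a pair $t=(T,P)$ with $T\in\mathcal{A}\SM$ and $P$ in the power set $\mathcal{P}(\K^*)$. In these two cases put, respectively,
\[
M(t)=\prod_{\alpha\in T}M(\alpha),\qquad
M(t)=\prod_{\alpha\in T}M(\alpha)\times\prod_{\lambda\in P}M(\lambda,\infty)\times\prod_{\lambda\in\K^*\setminus P}M(\lambda,-\infty)\times G .
\]
Our aim is a short proof of the main result of \cite{BL}.

\begin{mtheorem*}[Theorem \ref{Thm: main}]
The assignment $t\mapsto M(t)$ induces bijections
\[
\mathcal{A}\SM\times\mathcal{P}(\K^*)\;\overset{1\text{-}1}{\longleftrightarrow}\;\mathrm{Cosilt}\text{-}A(\Gamma),
\qquad
\mathcal{T}\SM\;\overset{1\text{-}1}{\longleftrightarrow}\;\mathrm{cosilt}\text{-}A(\Gamma).
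\]
\end{mtheorem*}

\noindent Here $\mathrm{cosilt}\text{-}A(\Gamma)$ consists of the equivalence classes of cosilting modules that have a finite-dimensional representative, and $\mathrm{Cosilt}\text{-}A(\Gamma)$ consists of the remaining classes.

The proof in \cite{BL} describes a cosilting module $C$ by a maximal rigid system of indecomposable pure-injective modules over $A(\Gamma)/\mathrm{Ann}(C)$. It then needs the classification of these modules by Puninski and Prest (\cite{PP}), a calculation of their extensions in the derived category, and an analysis of the possible annihilators. The first step has since been put in a form that avoids annihilators (\cite{ALS1,Sch}). That form still leaves the rigid subsets of the Ziegler spectrum to be found, and the treatment of type $\tilde{A}$ in \cite[Sec.~7]{ALS2} relies on \cite{BL} for this.

We work in the opposite direction and start from a torsion pair. Call a path in the tree dual to the lifted triangulation \emph{good} if its top substrings are torsion and its bottom substrings are torsion-free. The central observation (Lemma \ref{Lem: prolong}) is that one of the two ways of prolonging a good path is always good. It follows that the maximal good paths form a triangulation. One two-term complex, given by the same formula for every maximal path, then shows that $M(t)$ is the corresponding cosilting module. Apart from textbook algebra and the description of arcs by their lifts, we use two results without proof. They are the injectivity in the theorem above and the Butler--Ringel list of \emph{finite-dimensional} indecomposable modules (Theorem \ref{Thm: BR}).

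Several ingredients have precedents. The closest work is that of Chan and Demonet (\cite{CD}), who classify the torsion classes of every gentle algebra by parametrised maximal non-crossing sets of infinite strings. Proposition \ref{Prop: torsion pairs} is the annulus case of their theorem. Their proof passes through a lattice of combinatorial torsion classes and bases of morphism spaces, and it does not construct the cosilting modules. The dual tree is used for the disc by Garver and McConville (\cite{GM}). Tops, bottoms and Lemma \ref{Lem: cross} belong to the theory of non-kissing complexes (\cite{McC,PPP,BDMTY}), where maximal strings are also built one letter at a time; see \cite[Sec.~7]{BDMTY}. Expanding and contracting strings and their shift endomorphisms are due to Ringel (\cite{Ri}). The cotilting modules in the hereditary case were first classified by Buan and Krause (\cite{BK}).

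The article is arranged as follows. Section \ref{Sec: general} contains two lemmas that hold over any finite-dimensional algebra. Section \ref{Sec: model} sets up the geometric model, and Section \ref{Sec: torsion} matches torsion pairs with asymptotic triangulations. In Section \ref{Sec: classification} we show that the modules $M(t)$ are cosilting and deduce the Main Theorem.

\begin{notation*}
Modules are left modules, and $\Mod{A}$ is the category of all of them. For a module $C$, the class $\Prod{C}$ consists of the direct summands of powers of $C$, and $\Cogen{C}$ consists of their submodules. For a class $\cU$ of modules, $\cU^{\perp_0}$ and ${}^{\perp_0}\cU$ are the classes of $X\in\Mod{A}$ with $\Hom_A(\cU,X)=0$ and with $\Hom_A(X,\cU)=0$, respectively. In a torsion pair $(\cX,\cY)$ the torsion class is $\cX$.
\end{notation*}

\section{Two lemmas on finite-dimensional algebras.}\label{Sec: general}

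In this section $A$ is any finite-dimensional $\K$-algebra.

\subsection{Background on cosilting modules.}

For a morphism $\sigma$ between injective modules, let $\cC_\sigma$ be the class of modules $X$ such that $\Hom_A(X,\sigma)$ is surjective.

\begin{definition}
A module $C$ is \textbf{cosilting} if it is the kernel of a morphism $\sigma$ between injective modules with $\Cogen{C}=\cC_\sigma$. Cosilting modules $C$ and $C'$ are \textbf{equivalent} if $\Prod{C}=\Prod{C'}$.
\end{definition}

Write $\rej_C(X)$ for the intersection of the kernels of all morphisms $X\to C$. It is zero exactly when $X\in\Cogen{C}$. The following lemma is standard.

\begin{lemma}\label{Lem: reject}
Let $C$ be the kernel of a morphism $\sigma$ between injective modules, and suppose that $\Cogen{C}\subseteq\cC_\sigma$. Then $\Hom_A(\rej_C(X),C)=0$ for every module $X$.
\end{lemma}
\begin{proof}
Put $J=\rej_C(X)$. The snake lemma gives an exact sequence
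\[
\Hom_A(X,C)\to\Hom_A(J,C)\to\operatorname{coker}\Hom_A(X/J,\sigma).
\]
The first map is zero by the definition of $J$. The last term is zero because $X/J\in\Cogen{C}$.
\end{proof}

\subsection{Torsion submodules of graded modules.}

The next lemma is an elementary instance of a familiar principle: a connected group, here $\K^*$ acting on a variety of submodules, fixes every isolated point. For the related gradability of rigid modules and its use with coverings, see \cite{PPW}.

\begin{lemma}\label{Lem: graded}
Suppose that $A$ is $\mathbb{Z}$-graded and that $X$ is a finite-dimensional graded module. Every submodule $U\subseteq X$ with $\Hom_A(U,X/U)=0$ is graded.
\end{lemma}
\begin{proof}
We may assume that $X$ lies in degrees $0,\dots,n$. Let $\partial_j\colon X\to X$ be multiplication by $\binom{d}{j}$ in degree $d$, so that $\partial_0$ is the identity. For $a\in A$ of degree $c$ and $m\in X$, Vandermonde's identity gives
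\[
\partial_j(am)=a\,\partial_j(m)+\sum_{i=1}^{j}\binom{c}{i}a\,\partial_{j-i}(m).
\]
Hence, if $U$ is stable under $\partial_0,\dots,\partial_{j-1}$, then $\partial_j$ induces an $A$-linear map $U\to X/U$, which must be zero. By induction, $U$ is stable under every $\partial_j$. The matrix $\bigl(\binom{d}{j}\bigr)_{0\le d,j\le n}$ is unitriangular, so the projections onto the homogeneous components are linear combinations of the $\partial_j$.
\end{proof}

\section{Cosilting modules over the algebra of a triangulated annulus.}

From now on $\K$ is algebraically closed, $\SM$ is an annulus with at least one marked point on each boundary component, $\Gamma$ is a triangulation and $A=A(\Gamma)$.

\subsection{The geometric model.}\label{Sec: model}

Lift $\Gamma$ to the universal cover, which is an infinite strip, and let $g$ generate the group of deck transformations. The sides of the lifted triangles are called \textbf{edges}, and those on the boundary are called \textbf{leaves}. Let $\tilde{Q}$ be the quiver whose vertices are the edges, with a $3$-cycle in each triangle, all oriented in the same sense. The quiver $Q$ of $A$ is obtained from $\tilde{Q}$ by deleting the leaves and passing to $g$-orbits. The relations of $A$ are the composites of two arrows from the same triangle.

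An $A$-module $X$ lifts to a representation $\tilde{X}$ of $\tilde{Q}$. Its space $X_e$ is zero if $e$ is a leaf, and otherwise it is the space of $X$ at the vertex below $e$. Two arrows from the same triangle compose to zero on $\tilde{X}$.

\subsubsection{Paths and lines.}

The triangles and the edges form a planar trivalent tree. A \textbf{path} is a non-empty reduced walk in this tree, finite or infinite. We record it as its sequence of edges $(e_i)$, up to reversal. Consecutive edges are joined by exactly one arrow of $\tilde{Q}$, and we call these the arrows of the path. A \textbf{string} is a finite path without leaves, and a \textbf{line} is a maximal path.

\begin{definition}
A subpath $w$ of a path $u$ is an \textbf{upper part} of $u$ if every arrow between $w$ and the rest of $u$ points away from $w$. It is a \textbf{lower part} if every such arrow points towards $w$. A \textbf{top} (respectively \textbf{bottom}) of $u$ is a finite upper (respectively lower) part beyond which $u$ continues on both sides.
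\end{definition}

Tops and bottoms are strings. An upper part of a top is a top, and a lower part of a bottom is a bottom.

Adding two points $\pm\infty$ turns the strip into a disc. A line is determined by its two ends, each of which is a leaf or one of $\pm\infty$. Two lines \textbf{cross} if their four ends are distinct and alternate around the disc.

\begin{lemma}\label{Lem: cross}
Two lines cross if and only if a top of one of them is a bottom of the other.
\end{lemma}
\begin{proof}
Crossing lines meet, by planarity, and then share an edge, by trivalence. As they have no common end, they intersect in a string. A top of one line that is a bottom of the other is also equal to their intersection. So we may assume that the lines intersect in a string $w$.

Looking outwards from either end of $w$, one line turns left and the other turns right. They cross exactly when the same line turns left at both ends. Since the direction of a turn determines whether its arrow points away from $w$ or towards $w$, the lemma follows.
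\end{proof}

Let $\beta$ be the line with ends $\pm\infty$. It consists of the edges that join the two boundary components, and it covers an unoriented cycle in $Q$. A \textbf{ray} is a line $\ell$ with exactly one infinite end, and its \textbf{tail} is $\ell\cap\beta$. The $3$-cycle in the triangle where $\ell$ joins $\beta$ leaves two possibilities. If the tail is an upper part of $\ell$ and a lower part of $\beta$, then $\ell$ is \textbf{expanding}. If it is a lower part of $\ell$ and an upper part of $\beta$, then $\ell$ is \textbf{contracting}.

\begin{example}
For the Kronecker algebra there is a contracting ray
\[
e_0\to e_1\to e_2\leftarrow e_3\to e_4\leftarrow e_5\to\cdots
\]
with leaf $e_0$ and tail $(e_1,e_2,\dots)$. The string $(e_1,e_2)$ is a bottom and $(e_3,e_4,e_5)$ is a top.
\end{example}

\subsubsection{Lines and arcs.}

The edges ending at a marked point of the strip form a directed path in $\tilde{Q}$ from one leaf to an adjacent one. Match the marked point with the last leaf of this path. This bijection respects $g$ and the cyclic order. So it identifies lines with unordered pairs of distinct points, each of which is a marked point or one of $\pm\infty$.

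Lines between adjacent leaves become boundary segments and cross nothing; we call them \textbf{trivial}. The line $\beta$ becomes the core curve. The other $g$-orbits of pairwise non-crossing lines become the finite and the asymptotic arcs of $\SM$, the latter coming from rays. Two arcs cross exactly when some of their lines do.

The lifted arc of a line $\ell$ crosses precisely those edges of $\ell$ with which it shares no endpoint. They form a lower part $\ell^\circ$ of $\ell$, unless there are none. It is obtained by deleting, at each leaf $e_0$ of $\ell$, the longest segment of the form $e_0\leftarrow e_1\leftarrow\dots\leftarrow e_j$.

Call a set of lines \textbf{saturated} if it is maximal among the $g$-invariant sets of pairwise non-crossing lines.

\begin{lemma}\label{Lem: saturated}
Discarding $\beta$ and the trivial lines gives a bijection from the saturated sets to $\mathcal{A}\SM\cup\mathcal{T}\SM$. A saturated set has finitely many $g$-orbits, and it contains $\beta$ if and only if it contains a ray.
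\end{lemma}
\begin{proof}
Call a finite line \emph{bridging} if its ends lie on different boundary components. The bridging lines are those that cross $\beta$, and each of them crosses a translate of every ray.

Let $L$ be an invariant non-crossing set. Number the leaves of one boundary component by $\mathbb{Z}$, and let $p$ be their period. If $L$ contains the line with ends $a<b$, then $b-a\le p$, as otherwise this line would cross a translate. Choose such a line with $b-a$ maximal; if there is none, let $a$ be arbitrary. Then no line of $L$ has ends $c<a<d$. So if $L$ contains no bridging line and no ray, the orbit of a ray from $a$ can be added to it.

Thus every saturated set, and likewise every maximal collection of arcs, contains either a ray or a bridging line, but not both. It is compatible with $\beta$ exactly in the first case. This gives the bijection and the last assertion. Finally, there are finitely many orbits of rays, of lines with $b-a\le p$ on either boundary component, and of bridging lines that cross no translate of a given bridging line.
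\end{proof}

We use the same letter $T$ for a maximal collection of arcs and for its saturated set.

\subsubsection{String and band modules.}

For a path $u$, let $V(u)$ be the representation of $\tilde{Q}$ that is $\K$ on the edges of $u$, the identity on the arrows of $u$, and zero elsewhere. By considering the image of a morphism, we see that
\begin{equation}\label{Eq: thin}
\Hom(V(u),V(u'))\ne0\iff u\cap u'\text{ is an upper part of }u\text{ and a lower part of }u',
\end{equation}
and that a non-zero morphism is non-zero at every edge of $u\cap u'$. For a line $\ell$, the largest subrepresentation of $V(\ell)$ vanishing on the leaves is $V(\ell^\circ)$, where $V(\emptyset)=0$.

If $u$ has no leaves, there are $A$-modules $M^\oplus(u)=\bigoplus_{e\in u}\K e$ and $M^\Pi(u)=\prod_{e\in u}\K e$, on which an arrow of $Q$ acts through its lifts in $u$. Taking components of morphisms gives
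\begin{equation}\label{Eq: adjoint}
\Hom_A(M^\oplus(u),X)\cong\Hom(V(u),\tilde{X}),\qquad
\Hom_A(X,M^\Pi(u))\cong\Hom(\tilde{X},V(u)).
\end{equation}
For a string $w$ the two modules agree and are denoted by $M(w)$. The lift of $M(w)$ is $\bigoplus_{n\in\mathbb{Z}}V(g^nw)$. For a line $\ell\ne\beta$ we put $M(\ell)=M^\oplus(\ell^\circ)$ if $\ell$ is a contracting ray, and $M(\ell)=M^\Pi(\ell^\circ)$ otherwise.

\begin{remark}
If $\ell$ corresponds to the arc $\alpha$, then $M(\ell)$ is the module $M(\alpha)$ of \cite{BL}; in particular it is zero for $\alpha\in\Gamma$. Indeed, an asymptotic arc is called expanding there if $\ell^\circ\cap\beta$ is a lower part of $\beta$. If $\ell^\circ$ contains the tail, this is our condition. If not, then the first edge of the tail has been deleted, and both conditions hold.
\end{remark}

Let $R=\K[x,x^{-1}]$ act on $M^\oplus(\beta)$ with $x$ acting as $g$, and put $B(E)=M^\oplus(\beta)\otimes_RE$ for an $R$-module $E$. Thus $B(E)$ has a copy of $E$ at each vertex of the cycle below $\beta$. One arrow of the cycle acts as $x^{\pm1}$ and the others act as the identity. Hence $B$ is exact and fully faithful, and the lift of $B(E)$ is isomorphic to $V(\beta)\otimes_\K E$. For $\lambda\in\K^*$ put $B_\lambda=B(R/(x-\lambda))$ and
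\[
M(\lambda,\infty)=B\bigl(\varinjlim R/(x-\lambda)^n\bigr),\quad
M(\lambda,-\infty)=B\bigl(\varprojlim R/(x-\lambda)^n\bigr),\quad
G=B(\K(x)).
\]

The algebra $A$ is gentle (\cite{ABCJP}). A walk in $Q$ is reduced and avoids the relations exactly when its lift is a path in the tree. So the only band is the cycle below $\beta$, and the theorem of Butler and Ringel reads as follows.

\begin{theorem}[{\cite[Sec.~3]{BR}}]\label{Thm: BR}
Every indecomposable finite-dimensional $A$-module is isomorphic to $M(w)$ for a string $w$, or to $B(R/(x-\lambda)^n)$ for some $\lambda\in\K^*$ and $n\ge1$.
\end{theorem}

\subsection{Torsion pairs and asymptotic triangulations.}\label{Sec: torsion}

\subsubsection{Good lines.}

Fix a torsion pair $(\cX,\cY)$ in $\fmod{A}$. We say that a string $w$ lies in $\cX$ or in $\cY$ if $M(w)$ does. No string lies in both. The class $\cX$ is closed under taking upper parts, and $\cY$ is closed under taking lower parts.

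\begin{lemma}\label{Lem: parts}
A string not in $\cX$ has an upper part in $\cY$. A string not in $\cY$ has a lower part in $\cX$.
\end{lemma}
\begin{proof}
Choose integers $\deg e$ for the edges, with $\deg ge=\deg e+1$. Give an arrow of $Q$ with lift $e\to f$ the degree $\deg f-\deg e$. Then $A$ and each $M(w)$ are graded, and the torsion submodule of $M(w)$ is graded by Lemma \ref{Lem: graded}. Distinct edges above the same vertex have distinct degrees, so this submodule is spanned by a set of edges of $w$. The components of this set are lower parts in $\cX$, and the components of its complement are upper parts in $\cY$.
\end{proof}

\begin{definition}
A path is \textbf{good} if all its tops lie in $\cX$ and all its bottoms lie in $\cY$.
\end{definition}

\begin{lemma}\label{Lem: prolong}
Every good path $u=(e_0,\dots,e_n)$ with $n\ge1$ is contained in a good line.
\end{lemma}
\begin{proof}
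If $e_n$ is not a leaf, then $u$ has two prolongations at this end, namely $u^+$ with $e_n\to e_{n+1}$ and $u^-$ with $e_n\leftarrow e_{n+1}$. Suppose that neither is good, and write $w_i=(e_i,\dots,e_n)$.

The path $u^+$ has the same bottoms as $u$, so it has a top outside $\cX$. By Lemma \ref{Lem: parts} it has a top in $\cY$. This is not a top of $u$, so it is some $w_i$ with $e_{i-1}\leftarrow e_i$. In the same way $u^-$ has a bottom $w_j\in\cX$, with $e_{j-1}\to e_j$. In particular $i\ne j$. If $i<j$, then $w_j$ is a lower part of $w_i$ and so lies in $\cY$. If $j<i$, then $w_i$ is an upper part of $w_j$ and so lies in $\cX$. Both are impossible.

Thus a good path can be prolonged at any end that is not a leaf. Doing so alternately at the two ends produces a line. It is good because each of its tops and bottoms appears at a finite stage.
\end{proof}

\begin{lemma}\label{Lem: detect}
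A string not in $\cX$ has an upper part that is a bottom of a good line. A string not in $\cY$ has a lower part that is a top of a good line.
\end{lemma}
\begin{proof}
The two statements have symmetric proofs, and we give the first. Let $w$ be a shortest upper part that is not in $\cX$. Its proper upper parts lie in $\cX$, so $w\in\cY$ by Lemma \ref{Lem: parts}. Prolong $w$ by one edge on each side, with both new arrows pointing towards $w$. The tops of the resulting path are proper upper parts of $w$, and its bottoms are lower parts of $w$. So it is good, and it has $w$ as a bottom. Now apply Lemma \ref{Lem: prolong}.
\end{proof}

\begin{corollary}\label{Cor: good}
The good lines form a saturated set.
\end{corollary}
\begin{proof}
The set is $g$-invariant because $M(gw)\cong M(w)$, and it is non-crossing by Lemma \ref{Lem: cross}. Any other line has a top outside $\cX$ or a bottom outside $\cY$. By Lemmas \ref{Lem: detect} and \ref{Lem: cross} it crosses a good line.
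\end{proof}

\subsubsection{The torsion pair of an asymptotic triangulation.}

Let $t$ be an asymptotic triangulation with saturated set $T$. Let $\cN_t$ be the family of factors in the product defining $M(t)$, including those that are zero. Define
\begin{align*}
\cU_t&=\{M(w)\mid w\text{ is a top of a line in }T\}\cup\{B_\lambda\mid\lambda\in\K^*\setminus P\},\\
\cV_t&=\{M(w)\mid w\text{ is a bottom of a line in }T\}\cup\{B_\lambda\mid\lambda\in P\},
\end{align*}
where the modules $B_\lambda$ are omitted from both sets if $\beta\notin T$.

\begin{lemma}\label{Lem: orthogonal}
Every module in $\cV_t$ embeds in $M(t)$, and $\Hom_A(\cU_t,M(t))=0$.
\end{lemma}
\begin{proof}
A bottom of $\ell\ne\beta$ gives a submodule of $M(\ell)$, and a bottom of $\beta$ gives a submodule of $M^\oplus(\beta)\subseteq G$. Also $B_\lambda\subseteq M(\lambda,\infty)$. This proves the first statement.

Let $U\in\cU_t$ and $N\in\cN_t$. If $U=B_\lambda$ and $N=B(E)$, then $\Hom_A(U,N)=\Hom_R(R/(x-\lambda),E)$ is zero because $\lambda\notin P$. In every other case, \eqref{Eq: adjoint} turns a non-zero morphism $U\to N$ into a non-zero morphism $V(u)\to V(\ell)$. Here $\ell\in T$, and $u$ is either a top of a line in $T$ or, when $U=B_\lambda$, the line $\beta\in T$.

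If $u\cap\ell$ is finite, then by \eqref{Eq: thin} it is a top of a line in $T$ and a bottom of $\ell$. This contradicts Lemma \ref{Lem: cross}. If it is infinite, then $u=\beta$, the line $\ell$ is a contracting ray, and the morphism is non-zero at infinitely many edges. This is impossible, since $U$ is finite-dimensional and $N=M^\oplus(\ell^\circ)$.
\end{proof}

Say that a torsion pair $(\cX,\cY)$ in $\fmod{A}$ \textbf{fits} $t$ if $\cU_t\subseteq\cX$ and $\cV_t\subseteq\cY$.

\begin{proposition}\label{Prop: torsion pairs}
Every torsion pair in $\fmod{A}$ fits exactly one asymptotic triangulation. For every asymptotic triangulation $t$, exactly one torsion pair fits $t$, namely
\[
\bigl({}^{\perp_0}\cV_t\cap\fmod{A},\ \cU_t^{\perp_0}\cap\fmod{A}\bigr).
\]
\end{proposition}
\begin{proof}
If $(\cX,\cY)$ fits $t$, then the lines of $T$ are good. By maximality $T$ is the set of all good lines, and if $\beta\in T$ then $P=\{\lambda\mid B_\lambda\in\cY\}$. Conversely, these data form an asymptotic triangulation $t$ by Corollary \ref{Cor: good}. To see that $(\cX,\cY)$ fits $t$, we must show that $B_\lambda\in\cX\cup\cY$ when $\beta$ is good. As $B_\lambda$ has dimension at most one at each vertex, a proper submodule is a direct sum of modules $M(w)$ with $w$ a bottom of $\beta$, and so lies in $\cY$. Hence the torsion submodule of $B_\lambda$ is $0$ or $B_\lambda$.

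Now let $t$ be given. By Lemma \ref{Lem: orthogonal} we have $\Hom_A(\cU_t,\cV_t)=0$. So the torsion pair generated by $\cU_t$ and the one cogenerated by $\cV_t$ both fit $t$. It remains to prove uniqueness. Let $(\cX,\cY)$ and $(\cX',\cY')$ fit $t$. It suffices to show that $\cX\cap\cY'=0$, for this gives $\cX\subseteq\cX'$, and equality follows by symmetry. Otherwise $\cX\cap\cY'$ contains one of the modules in Theorem \ref{Thm: BR}.

Suppose that it contains $M(w)$. Then $w\notin\cX'$. By Lemma \ref{Lem: detect} for $(\cX',\cY')$, the module $M(w)$ has a quotient in $\cV_t\subseteq\cY$. This contradicts $w\in\cX$.

Suppose that it contains $B(R/(x-\lambda)^n)$. Then it contains $B_\lambda$, which is both a quotient and a submodule of this module. If $\beta\in T$, this contradicts $B_\lambda\in\cU_t\cup\cV_t\subseteq\cX'\cup\cY$. If $\beta\notin T$, then $\beta$ crosses a line of $T$. By Lemma \ref{Lem: cross}, \eqref{Eq: thin} and \eqref{Eq: adjoint}, either $\Hom_A(\cU_t,B_\lambda)\ne0$ or $\Hom_A(B_\lambda,\cV_t)\ne0$. This contradicts $B_\lambda\in\cY'$ or $B_\lambda\in\cX$, respectively.
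\end{proof}

\subsection{From torsion pairs to cosilting modules.}\label{Sec: classification}

It remains to show that $M(t)$ is a cosilting module with $\Cogen{M(t)}=\cU_t^{\perp_0}$.

\subsubsection{The complex of a line.}

Let $\ell=(e_i)$ be a line and let $X$ be any $A$-module. Write $X_{i+1/2}$ for the space of $\tilde{X}$ at the head of the arrow between $e_i$ and $e_{i+1}$. There are maps
\[
X_{e_i}\overset{\rho}{\longrightarrow}X_{i+1/2}\overset{\rho'}{\longleftarrow}X_{e_{i+1}},
\]
one of which is given by the arrow, while the other is the identity. Put
\[
d_\ell(X)=\rho-\rho'\colon\quad F_1(X)=\bigoplus_iX_{e_i}\longrightarrow F_0(X)=\bigoplus_iX_{i+1/2},
\qquad H_\ell(X)=\operatorname{coker}d_\ell(X).
\]
For $e\in\ell$ and $m\in X_e$, let $[m]_e\in H_\ell(X)$ be the common class of $\rho m$ and $\rho'm$. Then $H_\ell(X)$ is generated by the symbols $[m]_e$, which are linear in $m$, subject only to the relations $[m]_e=[am]_{e'}$ for the arrows $a\colon e\to e'$ of $\ell$.

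\begin{lemma}\label{Lem: complex}
For every line $\ell$ and every module $X$, the following statements hold.
\begin{enumerate}
\item The map $d_\ell(X)$ is injective if and only if $\Hom_A(M(w),X)=0$ for all tops $w$ of $\ell$.
\item For every vector space $E$ we have $\Hom_\K(H_\ell(X),E)\cong\Hom(\tilde{X},V(\ell)\otimes_\K E)$, where $\phi$ corresponds to the morphism with components $\psi_e(m)=\phi([m]_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An arrow $a\colon e\to e'$ of $\ell$ lies in a $3$-cycle with arrows $b\colon e'\to f$ and $c\colon f\to e$, where $f\notin\ell$. Every arrow between $\ell$ and an edge outside $\ell$ is such a $b$ or $c$.

\textbf{(1)} The kernel of $d_\ell(X)$ consists of the finitely supported families $(m_e)$ with $am_e=m_{e'}$ for all arrows $a$ of $\ell$. Such a family also satisfies $bm_{e'}=bam_e=0$. So the kernel consists of the morphisms $V(\ell)\to\tilde{X}$ with finite support. The image of such a morphism is a direct sum of representations $V(w)$ with $w$ a top of $\ell$. Conversely, each of these is a quotient of $V(\ell)$. Now use \eqref{Eq: adjoint}.

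\textbf{(2)} A linear map $H_\ell(X)\to E$ is a family of maps $\psi_e\colon X_e\to E$ with $\psi_e=\psi_{e'}a$ for all arrows $a$ of $\ell$. Such a family also satisfies $\psi_ec=\psi_{e'}ac=0$. So it is the same as a morphism $\tilde{X}\to V(\ell)\otimes_\K E$.
\end{proof}

\subsubsection{Injective copresentations.}

To each $N\in\cN_t$ we attach a line $\ell\in T$, a ring $\Lambda$ acting naturally on the complex $d_\ell(X)$, and a $\Lambda$-module $E$, in such a way that
\begin{equation}\label{Eq: represent}
\Hom_A(X,N)\cong\Hom_\Lambda(H_\ell(X),E)
\end{equation}
naturally in $X$. There are three cases.

\smallskip
\textbf{(a)} \emph{$N=M(\ell)$, where $\ell$ is finite or an expanding ray.} Take $\Lambda=E=\K$. Every morphism $\tilde{X}\to V(\ell)$ lands in $V(\ell^\circ)$. So Lemma \ref{Lem: complex}(2) and \eqref{Eq: adjoint} identify a functional $\phi$ on $H_\ell(X)$ with the morphism $X\to M^\Pi(\ell^\circ)$ given by $m\mapsto\sum_e\phi([m]_e)e$. Here $m$ lies at a vertex of $Q$, and $e$ runs through the edges of $\ell$ above that vertex.

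\smallskip
\textbf{(b)} \emph{$N=M(\ell)$, where $\ell$ is a contracting ray.} Take $\Lambda=\K[x]$ and $E=\K[x,x^{-1}]/x\K[x]$. Number the edges so that the tail is $(e_1,e_2,\dots)$, and let $s$ be the number of $g$-orbits of edges in $\beta$. As $\ell$ is contracting, it has arrows $a\colon e_0\to e_1$ and $b\colon e_{s+1}\to e_s$. They come from the same triangle of $\Gamma$, so $ba=0$ on $X$.

For $i\ge1$, let $x$ act by the identity maps $X_{e_i}\to X_{e_{i+s}}$ and $X_{i+1/2}\to X_{i+s+1/2}$. Let it act by $b\colon X_{1/2}\to X_{s+1/2}$ on $X_{1/2}$, and by zero on the other summands. This commutes with $d_\ell(X)$ because $ba=0$.

Composing with the constant term $E\to\K$ identifies $\Hom_\Lambda(H_\ell(X),E)$ with the functionals $\phi$ such that, for each $h\in H_\ell(X)$, we have $\phi(x^nh)=0$ for $n\gg0$. Under the formula in (a), these are the morphisms $X\to M^\Pi(\ell^\circ)$ with image in $M^\oplus(\ell^\circ)=N$.

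\smallskip
\textbf{(c)} \emph{$N=B(E)$.} Take $\ell=\beta$ and $\Lambda=R$, with $x$ translating the summands of $F_1(X)$ and $F_0(X)$ by $g^{-1}$. Both are then free $R$-modules. Write a morphism $X\to B(E)$ as $m\mapsto e\otimes\psi_e(m)$ for $e\in\beta$ and $m\in X_e$. This identifies it with a morphism $(\psi_e)\colon\tilde{X}\to V(\beta)\otimes_\K E$ satisfying $\psi_{g^{-1}e}=x\psi_e$. So \eqref{Eq: represent} follows from Lemma \ref{Lem: complex}(2).

\smallskip
In every case $\Lambda$ is a principal ideal domain. Unless $N$ is an adic module, $E$ is divisible and hence injective.

\begin{proposition}\label{Prop: copresentation}
The module $M(t)$ is the kernel of a morphism $\sigma$ between injective modules such that $\cC_\sigma=\cU_t^{\perp_0}$.
\end{proposition}
\begin{proof}
For $N\in\cN_t$ put $\sigma_N=\Hom_\Lambda(d_\ell(A),E)$. Since $d_\ell(X)=d_\ell(A)\otimes_AX$, we have
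\[
\Hom_A(X,\sigma_N)\cong\Hom_\Lambda(d_\ell(X),E).
\]
The functors $\Hom_\Lambda(F_i(-),E)$ are exact, because $F_i$ is exact and either $E$ is injective or $F_i$ takes free values. So $\sigma_N$ is a morphism between injective $A$-modules. Its kernel is $N$, by \eqref{Eq: represent}. We now compute $\cC_{\sigma_N}$.

Suppose that $E$ is injective. The cokernel of $\Hom_\Lambda(d_\ell(X),E)$ is then $\Hom_\Lambda(\ker d_\ell(X),E)$. A non-zero cyclic submodule of $F_1(X)$ is isomorphic to $\Lambda$ or, in case (b), to $\Lambda/(x)$. So it has a non-zero map to $E$. Hence $X\in\cC_{\sigma_N}$ if and only if $\ker d_\ell(X)=0$. By Lemma \ref{Lem: complex}(1),
\[
\cC_{\sigma_N}=\{M(w)\mid w\text{ is a top of }\ell\}^{\perp_0}.
\]

Suppose that $N=M(\lambda,-\infty)$. The modules $\Hom_R(F_i(X),E)$ are powers of $E$, so they are $(x-\lambda)$-adically complete. A map between them is therefore surjective if and only if it is surjective modulo $x-\lambda$. The reduction of $\Hom_R(d_\beta(X),E)$ is the $\K$-dual of the reduction $\bar{d}$ of $d_\beta(X)$. Thus $X\in\cC_{\sigma_N}$ if and only if $\ker\bar{d}=0$.

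The map $z\mapsto\sum_{n\in\mathbb{Z}}\lambda^{-n}x^nz$ identifies $F_1(X)/(x-\lambda)F_1(X)$ with the families $(m_e)\in\prod_{e\in\beta}X_e$ such that $m_{ge}=\lambda m_e$, and similarly for $F_0(X)$. As in the proof of Lemma \ref{Lem: complex}(1), such a family lies in $\ker\bar{d}$ exactly when it is a morphism $V(\beta)\to\tilde{X}$. By \eqref{Eq: adjoint}, these are the morphisms $M^\oplus(\beta)\to X$ that factor through $B_\lambda$. Hence $\cC_{\sigma_N}=\{B_\lambda\}^{\perp_0}$.

Finally take $\sigma=\prod_{N\in\cN_t}\sigma_N$, so that $\cC_\sigma=\bigcap_N\cC_{\sigma_N}$. Trivial lines have no tops, and when $\beta\in T$ the factor $G$ accounts for the tops of $\beta$. So this intersection is $\cU_t^{\perp_0}$.
\end{proof}

\subsubsection{The modules $M(t)$ are cosilting.}

\begin{proposition}\label{Prop: cosilting}
For every asymptotic triangulation $t$, the module $C=M(t)$ is cosilting and $\Cogen{C}=\cU_t^{\perp_0}$.
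\end{proposition}
\begin{proof}
Lemma \ref{Lem: orthogonal} and Proposition \ref{Prop: copresentation} give $\Cogen{C}\subseteq\cU_t^{\perp_0}=\cC_\sigma$. We must show that $\rej_C(X)=0$ for all $X\in\cU_t^{\perp_0}$. By Lemmas \ref{Lem: reject} and \ref{Lem: orthogonal}, the module $\rej_C(X)$ lies in ${}^{\perp_0}\cV_t\cap\cU_t^{\perp_0}$. If $X$ is finite-dimensional, it is therefore zero by Proposition \ref{Prop: torsion pairs}.

For arbitrary $X$, let $m\in\rej_C(X)$ lie at a vertex $j$ of $Q$. We will find a finite-dimensional submodule $Y\subseteq X$ with $m\in\rej_C(Y)$, which forces $m=0$. Let $N\in\cN_t$ have the data $(\ell,\Lambda,E)$. For a submodule $Y\subseteq X$ containing $m$, let $Z_\ell(Y)\subseteq H_\ell(Y)$ be the span of the classes $[m]_e$ with $e\in\ell$ above $j$. It is a $\Lambda$-submodule. By the formulas in (a)--(c), a morphism $Y\to N$ kills $m$ exactly when the corresponding map $H_\ell(Y)\to E$ vanishes on $Z_\ell(Y)$. We make two claims.

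\emph{First, $\Hom_\Lambda(Z_\ell(X),E)=0$.} If $E$ is injective, then any map $Z_\ell(X)\to E$ extends to $H_\ell(X)$, and so it is zero by the choice of $m$. When $\beta\in T$, the case $N=G$ shows that the cyclic $R$-module $Z_\beta(X)$ is torsion. So $Z_\beta(X)$ is finite-dimensional, and it has no non-zero map to a torsion-free module. This covers the adic modules.

\emph{Second, $Z_\ell(Y)\to Z_\ell(X)$ is bijective for all sufficiently large finite-dimensional $Y$.} The functor $H_\ell$ commutes with direct limits, so the $Z_\ell(Y)$ form a direct system of surjections with limit $Z_\ell(X)$. As $\Lambda$ is noetherian, it suffices that one $Z_\ell(Y)$ is finitely generated over $\Lambda$. This is clear from the definition of the action unless $\ell$ is an expanding ray.

In that case $\beta\in T$, and we may choose $Y$ such that $Z_\beta(Y)\cong Z_\beta(X)$ is finite-dimensional. Let $e_1$ be the first edge of the tail, let $a\colon f\to e_1$ be the preceding arrow of $\beta$, and let $b\colon e_1\to e_0$ be the preceding arrow of $\ell$. In $H_\ell(Y)$ we have $[ay]_{e_1}=[bay]_{e_0}=0$ for all $y\in Y_f$. So there is a linear map $H_\beta(Y)\to H_\ell(Y)$ that sends $[y]_e$ to $[y]_e$ if $e$ is in the tail, and to zero otherwise. The space $Z_\ell(Y)$ is spanned by the image of $Z_\beta(Y)$ and finitely many further classes. It is thus finite-dimensional, which proves the second claim.

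Only finitely many lines $\ell$ occur, by Lemma \ref{Lem: saturated}. So a single finite-dimensional $Y$ satisfies $\Hom_\Lambda(Z_\ell(Y),E)=0$ for all $N\in\cN_t$. Hence $m\in\rej_C(Y)$.
\end{proof}

\subsubsection{The classification.}

\begin{theorem}\label{Thm: main}
The modules $M(t)$ are cosilting, and every cosilting $A(\Gamma)$-module is equivalent to $M(t)$ for exactly one asymptotic triangulation $t$. The class of $M(t)$ has a finite-dimensional representative if and only if $t\in\mathcal{T}\SM$.
\end{theorem}
\begin{proof}
By Propositions \ref{Prop: torsion pairs} and \ref{Prop: cosilting}, the modules $M(t)$ are cosilting, and each torsion-free class in $\fmod{A}$ equals $\Cogen{M(t)}\cap\fmod{A}$ for exactly one $t$. By the theorem quoted in the introduction, two cosilting modules are equivalent if and only if they give the same torsion-free class. This proves the first assertion.

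If $t\in\mathcal{T}\SM$, then $M(t)$ is a finite product of finite-dimensional modules. Otherwise $G\in\Prod{M(t)}$. Suppose that $G\in\Prod{C}$ with $C$ finite-dimensional. Each power $C^I\cong C\otimes_\K\K^I$ is a direct sum of copies of $C$, so some composite $G\to C\to G$ is non-zero. It is then invertible, because $\End_A(G)=\K(x)$ is a field. This is impossible, as $G$ is infinite-dimensional.
\end{proof}

\begin{remark}
The proof also gives the inverse bijection in terms of finite-dimensional modules. Let $C$ be a cosilting module. An arc belongs to its triangulation exactly when $M(w)\in{}^{\perp_0}C$ for every top $w$, and $M(w)\in\Cogen{C}$ for every bottom $w$, of the corresponding line. If there is an asymptotic arc, then $P=\{\lambda\in\K^*\mid B_\lambda\in\Cogen{C}\}$.
\end{remark}

\end{document}
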